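\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\X}{\widetilde X}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dini}{\mathrm{Dini}}

\title{\bf\Large $T1$ theorem on product spaces of homogeneous type\\ under the sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

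\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract:} Han, Li and Lin extended Journ\'e's $T1$ theorem to product Carnot--Carath\'eodory spaces, for H\"older continuous kernels. We prove the product $T1$ theorem for kernels satisfying only the Dini condition, on products of any number of arbitrary spaces of homogeneous type. The testing conditions are necessary and sufficient, and they imply boundedness on $L^p(w)$ for all product $A_p$ weights. Even on $\R\times\R$, the best earlier result needs an extra factor $\log^{1/2}(1/t)$ in the Dini integral. We also show that the Dini condition cannot be weakened in any one variable, even if the kernel is Lipschitz in all the others.}
\end{quote}

\tableofcontents

\section{Introduction}

By the theorem of David and Journ\'e \cite{DJ}, a singular integral operator $T$ with a H\"older continuous kernel is bounded on $L^2(\R^d)$ exactly when it has the weak boundedness property and $T1,T^*1\in BMO$. Two later lines of work concern us here. One increases the number of parameters, and the other lowers the regularity of the kernel.

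The first line begins with the product convolution operators of R.~Fefferman and Stein \cite{FS}. Journ\'e \cite{J} treated the non-convolution case. He showed that $T$ and its partial adjoint $\widetilde T$ are both bounded if and only if a weak boundedness property holds and $T1$, $T^*1$, $\widetilde T1$, $\widetilde T^*1$ belong to the product $BMO$ space of Chang and Fefferman \cite{CF}. Motivated by the work of Nagel and Stein \cite{NS}, Han, Li and Lin \cite[Theorem A]{HLL12} proved this on product Carnot--Carath\'eodory spaces; see \cite{HLL16} for spaces of homogeneous type. Versions which assume no a priori $L^2$ bound in any variable are due to Pott and Villarroya \cite{PV}, Martikainen \cite{M} and Ou \cite{O}, and they are compared with Journ\'e's in \cite{G,O}. Two-parameter theorems for non-doubling measures are given in \cite{HM,LNWW}. All of these results concern H\"older kernels.

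In the second line, the modulus of continuity $t^\varepsilon$ is replaced by a function $\theta$ in the class $\Dini_\gamma$, defined by
$$\int_0^1\theta(t)\Big(1+\log\frac1t\Big)^\gamma\frac{dt}t<\infty.$$
The case $\gamma=0$ is the Dini condition. The one-parameter $T1$ theorem with $\gamma=1/2$ comes from Figiel \cite{F} and Deng, Yan and Yang \cite{DYY}; see also Grau de la Herr\'an and Hyt\"onen \cite{GH}. Airta, Martikainen and Vuorinen \cite{AMV} proved that, with $\gamma=1/2$, the $T1$ conditions imply weighted $L^p$ bounds on $\R^{d_1}\times\R^{d_2}$. Very recently K.~Li \cite{Li} reached $\gamma=0$ for one parameter on $\R^d$. He uses the Fourier transform to split $T$ into a bounded operator and an operator with a smooth kernel. For two or more parameters, $\gamma=1/2$ is, to our knowledge, the best exponent so far.

In this paper we prove the product $T1$ theorem with $\gamma=0$. Let $\X=X_1\times\cdots\times X_n$, where $n\geq1$ and the $X_i$ are arbitrary spaces of homogeneous type. Let $T$ be a product singular integral operator with Dini regularity. Theorem A says that $T$ and all its partial adjoints are bounded on $L^2(\X)$ if and only if $T$ has the weak boundedness property and these operators map $1$ into $BMO(\X)$. They are then bounded on $L^p(w)$ for all $1<p<\infty$ and all product $A_p$ weights. The modulus may be any monotone function $\omega(t_1,\ldots,t_n)$ with
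$$\sum_{k_1,\ldots,k_n\geq0}\omega(2^{-k_1},\ldots,2^{-k_n})<\infty,$$
so it need not be a product. Theorem B is a version without a priori $L^2$ bounds in any variable. Theorem C shows that the Dini condition is optimal in each variable separately.

For example, with $\theta(t)=(\log (e/t))^{-\delta}$ in each variable, Theorem A applies for all $\delta>1$. The result of \cite{AMV} needs $\delta>3/2$ and two Euclidean factors, and \cite{HLL12} does not apply for any $\delta$. We do not treat non-doubling measures or the $H^p$ theorems of \cite{HLL12}. As in \cite{J,HLL12}, the criterion concerns $T$ together with its partial adjoints; see \cite{MO} for the obstacles to a criterion for $T$ alone.

We describe the proof first for one parameter. Let $E_m$ be the dyadic conditional expectations and $\Delta_m=E_{m+1}-E_m$. As in \cite{BCR,F,GH,AMV}, we telescope $\langle TE_mf,E_mg\rangle$ and remove two paraproducts. What remains is the kernel $K(x,y)$ integrated against the functions
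$$\Phi_m(y,x)=\big(E_{m+1}f(y)-E_mf(x)\big)\Delta_mg(x)+\Delta_mf(y)\big(E_mg(x)-E_mg(y)\big).$$
The terms with $d(x,y)\approx2^{l-m}$ contribute at most a constant times $\sqrt l\,\theta(2^{-l})\|f\|_2\|g\|_2$, and summing in $l$ leads to $\Dini_{1/2}$. We estimate instead all the terms with $N\leq l<2N$ together, and bound their sum by a constant times $N\theta(2^{-N})\|f\|_2\|g\|_2$. Summing over $N=1,2,4,\ldots$ needs only the Dini condition. This lacunary summation is the one used by Li \cite{Li} for frequency bands, and a similar grouping of scales appears in \cite{HRT}.

Two features allow the argument to pass to products. First, we decompose the tensor $f\otimes g$, in a way that does not depend on $T$, so the decomposition can be made in each variable separately. Second, the $\Phi_m$ are martingale differences on $X\times X$. Davis's inequality therefore replaces the sum over a block of scales by a square function in $L^1$. It can be iterated in the different variables and combined with $H^1$--$BMO$ duality, with no loss in $N$.

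The same decomposition gives the necessary conditions. In \cite{J,HLL12} these come from an $L^\infty\to BMO$ estimate based on Journ\'e's covering lemma. We use no covering lemma. Up to a bounded error, $T$ is a sum of $2^n$ paraproducts. If $f=1_\Omega$ and $g$ is a sum of Haar functions supported in $\Omega$, all these paraproducts vanish except the one with symbol $T1$.

Section 2 collects the facts we need on dyadic cubes, weights and $BMO$. The operators are defined, and Theorems A and B are stated, in Subsection 3.1. The main estimate is in Subsection 3.2. Necessity and sufficiency are deduced from it in Subsections 3.3 and 3.4. Section 4 contains Theorem C.

\section{Notation and preliminaries}

\subsection{Basic geometry of spaces of homogeneous type}

Throughout, $(X,d,\mu)$ is a metric space with a Borel measure such that
$$0<\mu(B(x,2r))\leq C\mu(B(x,r))<\infty.$$
The space may be bounded and may have point masses. The Carnot--Carath\'eodory spaces of \cite{NS,HLL12} are examples. Quasi-metric spaces are also covered: a power of a quasi-metric is comparable to a metric \cite{MS}, and such a change preserves the Dini condition. We write $dx$ for $d\mu(x)$, $h_Q$ for the mean of $h$ over $Q$, and
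$$V(x,y)=\mu(B(x,d(x,y)))+\mu(B(y,d(x,y))).$$
All pairings are bilinear.

A \emph{dyadic system} is a nested sequence of Borel partitions $\D_k$, $k\in\Z$, of $X$ such that, for a constant $a\geq1$ and points $z_Q$,
$$B(z_Q,2^{-k}/a)\subset Q,\qquad \operatorname{diam}Q\leq a2^{-k}\qquad(Q\in\D_k).$$
Such systems exist, and there are finitely many \emph{adjacent} systems such that each ball lies in a cube of comparable size from one of them \cite{C,HK}. We have repeated generations to make the ratio equal to $1/2$, and a cube always carries its generation with it. Cubes $P,Q\in\D_k$ are \emph{neighbours} if $\dist(P,Q)\leq100a2^{-k}$. A cube has boundedly many neighbours, all of comparable measure.

The following small boundary property goes back to Christ \cite{C}. We include a proof because we need it for all doubling measures at once.

\begin{lemma}\label{boundary}
Let $\nu$ be a doubling measure on $X$. There is $\varepsilon_0>0$ such that, for $Q\in\D_k$ and $t>0$,
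$$\nu\{x\in Q:\dist(x,X\setminus Q)\leq t2^{-k}\}\lesssim t^{\varepsilon_0}\nu(Q).$$
The constants depend only on $a$ and the doubling constant of $\nu$.
\end{lemma}

\begin{proof}
Fix $L$ with $(a+1)2^{-L}<1/a$. Let $Z_j$ be the union of the cubes $R\subset Q$ of generation $k+jL$ with $\dist(R,X\setminus Q)\leq2^{-k-jL}$. Then $Z_{j+1}\subset Z_j$. For each such $R$, the cube of generation $k+(j+1)L$ containing $z_R$ misses $Z_{j+1}$, and has measure at least $c\nu(R)$. So $\nu(Z_j)\leq(1-c)^j\nu(Q)$. The set in the lemma lies in $Z_j$ when $t\leq2^{-jL}$.
\end{proof}

We also use Coifman's approximation to the identity $S_j$, $j\in\Z$; see \cite{DJS}. The kernel $S_j(x,y)$ is nonnegative, vanishes for $d(x,y)\geq C2^{-j}$, has integral $1$ in each variable, and satisfies
$$S_j(x,y)\lesssim\frac1{\mu(B(y,2^{-j}))},\qquad |S_j(x,y)-S_j(x',y)|\lesssim\frac{2^jd(x,x')}{\mu(B(y,2^{-j}))}.$$

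Let $\X=X_1\times\cdots\times X_n$ be a product of such spaces. Put $[n]=\{1,\ldots,n\}$ and $X_A=\prod_{i\in A}X_i$ for $A\subset[n]$. The measures on all these spaces are denoted by $\mu$. A \emph{product dyadic system} $\D$ consists of the rectangles $R_1\times\cdots\times R_n$ formed from one dyadic system on each factor. The generation of a rectangle is an element of $\Z^n$. A \emph{step function} is a finite linear combination of indicators of dyadic rectangles.

\subsection{Littlewood--Paley theory and weights}

The product class $A_p(\X)$ and the strong maximal operator $\mathcal M$ are defined by means of products of balls. We use three known facts.
\begin{itemize}
\item[(F1)] Let $1<p<\infty$. A weight $w\in A_p(\X)$ belongs to $A_p(X_i)$ in each variable, uniformly for almost all values of the other variables. Hence $\mathcal M$ is bounded on $L^p(w)$. See \cite{KLPW}.
\item[(F2)] Let $E_k$ be the conditional expectation with respect to $\D_k$ on $X$, and $\Delta_k=E_{k+1}-E_k$. For $w\in A_2(X)$, the finite sums $\sum_k\epsilon_k\Delta_k$ with $|\epsilon_k|\leq1$ are uniformly bounded on $L^2(w)$. See \cite{La,TTV}.
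\item[(F3)] A finite $\ell^2$-valued martingale difference sequence satisfies
$$\Big\|\sum_md_m\Big\|_{L^1(\ell^2)}\lesssim\Big\|\Big(\sum_m\|d_m\|_{\ell^2}^2\Big)^{1/2}\Big\|_{L^1}.$$
The scalar case is Davis's inequality \cite{D}. To get the $\ell^2$-valued case, apply it to $\sum_j\epsilon_jd_m(j)$ with random signs $\epsilon_j$, and use Khintchine's inequality.
\end{itemize}
Implicit constants in weighted estimates may depend on $p$ and on the $A_p$ constant of the weight.

\begin{lemma}\label{LP}
Let $w\in A_2(X)$, let $h$ be a step function on $X$, and let $N\geq1$. Then
\begin{align}
\sum_k\|(E_{k+N}-E_k)h\|^2_{L^2(w)}&\lesssim N\|h\|^2_{L^2(w)},\label{LP1}\\
\sum_k\ \sum_{P,Q\in\D_k\ {\rm neighbours}}|h_P-h_Q|^2w(P\cup Q)&\lesssim\|h\|^2_{L^2(w)}.\label{LP2}
\end{align}
\end{lemma}

\begin{proof}
For $k$ in a fixed residue class modulo $N$, the operators $E_{k+N}-E_k$ are sums of $\Delta_m$ over disjoint ranges. Apply (F2) and average over signs. Adding the $N$ classes gives \eqref{LP1}.

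For \eqref{LP2}, note that $(E_mh)_P-(E_mh)_Q\to0$ as $m\to-\infty$. Indeed, $E_mh$ is eventually constant if $X$ is bounded, and tends to $0$ otherwise. Hence
$$h_P-h_Q=\sum_{m<k}\big((\Delta_mh)_P-(\Delta_mh)_Q\big).$$
The $m$th term vanishes unless $P$ and $Q$ lie in different cubes of $\D_{m+1}$. In that case each of them is within distance $C2^{-k}$ of the complement of its cube. Since $\Delta_mh$ is constant on these cubes, Lemma \ref{boundary} with $d\nu=w\,d\mu$ gives
$$\sum_{P,Q\in\D_k\ {\rm neighbours}}|(\Delta_mh)_P-(\Delta_mh)_Q|^2w(P\cup Q)\lesssim2^{-\varepsilon_0(k-m)}\|\Delta_mh\|^2_{L^2(w)}.$$
Now use the inequalities of Minkowski and Young, and \eqref{LP1} with $N=1$.
\end{proof}

\subsection{Test functions and $BMO$ on product spaces}

Fix $0<\eta\leq1$. Let $C^\eta_0(X)$ be the space of $\eta$-H\"older functions with bounded support. A \emph{bump} for $B=B(x,r)$ is a function $\varphi$ which vanishes off $B$, with $|\varphi|\leq1$ and $\eta$-H\"older constant at most $r^{-\eta}$.

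We need a class that contains both bumps and step functions. Put
$$\osc_rf(x)=\sup_{y,y'\in B(x,r)}|f(y)-f(y')|.$$
A Borel function $f$ is \emph{$\varepsilon$-adapted} to $B=B(x_0,r_0)$ if it vanishes off $B$, $|f|\leq1$, and
$$\|\osc_rf\|_1\leq(r/r_0)^\varepsilon\mu(B)\qquad(0<r\leq r_0).$$
Let $\G(X)$ be the algebra of all multiples of such functions, with arbitrary $\varepsilon>0$ and $B$. Let $\G^0(X)$ be the subspace of functions with integral zero. We say that $f_m\to f$ \emph{tamely} if $f_m\to f$ in $L^1$ and, for some fixed $C$, $\varepsilon$ and $B$, all the functions $f_m/C$ and $f/C$ are $\varepsilon$-adapted to $B$.

\begin{lemma}\label{tame}
If $Q\in\D_k$, then $1_Q$ is a bounded multiple of a function $\varepsilon_0$-adapted to $B(z_Q,2a2^{-k})$. If $f\in\G(X)$, then $E_mf\to f$ and $S_mf\to f$ tamely as $m\to+\infty$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{boundary} for $Q$ and its neighbours. For the second, let $f_m$ be $E_mf$ or $S_mf$, with $m\geq0$. Then $|f_m-f|\leq\osc_{C2^{-m}}f$. For $r\geq2^{-m}$ we have $\osc_rf_m\leq\osc_{Cr}f$. For $r<2^{-m}$, taking $\varepsilon_0\leq1$,
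$$\|\osc_rf_m\|_1\lesssim(2^mr)^{\varepsilon_0}\|\osc_{C2^{-m}}f\|_1.$$
This follows from Lemma \ref{boundary} for $E_m$, and from the Lipschitz bound of the kernel for $S_m$. So $\|\osc_rf_m\|_1=O(r^{\min(\varepsilon,\varepsilon_0)})$ as $r\to0$, uniformly in $m$.
\end{proof}

A \emph{distribution} on $\X$ will mean a linear functional $b$ on $\G^0(X_1)\otimes\cdots\otimes\G^0(X_n)$ such that $\langle b,h_1\otimes\cdots\otimes h_n\rangle$ is continuous under tame convergence of the factors.

Fix a product dyadic system $\D$. For $m\in\Z^n$ and $\sigma\subset[n]$, put $E_m^\sigma=\prod_{i\in\sigma}E_{m_i}$ and $\Delta^\sigma_m=\prod_{i\in\sigma}\Delta_{m_i}$, where the $i$th factor acts in the $i$th variable. For $R$ of generation $m$, put $\Delta_R=1_R\Delta^{[n]}_m$. These are mutually orthogonal projections of finite rank. A finite sum of elements of their ranges is a \emph{Haar polynomial}. For a distribution $b$, let $\Delta_Rb$ be the element of the range of $\Delta_R$ which represents $b$ on that range. Set
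$$\|b\|^2_{BMO_\D}=\sup_{\mathcal F}\ \mu\Big(\bigcup_{R\in\mathcal F}R\Big)^{-1}\sum_{R\in\mathcal F}\|\Delta_Rb\|_2^2,$$
where $\mathcal F$ runs over the finite subsets of $\D$. We define $BMO(\X)$ as the intersection of the spaces $BMO_\D$ over all products of adjacent systems. This is the description of product $BMO$ obtained by Kairema, Li, Pereyra and Ward \cite{KLPW}; see also Remark \ref{compare}.

The next lemma is proved by the stopping time argument of \cite{CF}.

\begin{lemma}\label{duality}
For a Haar polynomial $h$,
$$|\langle b,h\rangle|\lesssim\|b\|_{BMO_\D}\|S_\D h\|_1,\qquad\text{where } S_\D h=\Big(\sum_m|\Delta^{[n]}_mh|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
A child of $R$ means a product of children of its sides. Choose $c>0$ so that every child has measure at least $2c\mu(R)$. Let $\Omega_j=\{S_\D h>2^j\}$. If $\Delta_Rh\neq0$, let $j(R)$ be the largest $j$ with $\mu(R\cap\Omega_j)>c\mu(R)$. The set $U_j=\bigcup_{j(R)=j}R$ satisfies $\mu(U_j)\lesssim\mu(\Omega_j)$, by the $L^2$ bound for $\mathcal M$.

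If $j(R)=j$, then $\Omega_{j+1}$ covers at most half of each child of $R$, and $\Delta_Rh$ is constant on each child. Hence
$$\sum_{j(R)=j}\|\Delta_Rh\|_2^2\leq2\int_{U_j\setminus\Omega_{j+1}}(S_\D h)^2\lesssim4^j\mu(\Omega_j).$$
The Cauchy--Schwarz inequality, for each $j$, gives $|\langle b,h\rangle|\lesssim\|b\|_{BMO_\D}\sum_j2^j\mu(\Omega_j)$, as required.
\end{proof}

\begin{remark}\label{compare}
In \cite{HLL12}, where $n=2$, the space $BMO$ is defined by a Carleson condition with smooth test functions, and it is the dual of $H^1$ \cite[Definition 2.16 and Theorem 2.18]{HLL12}. We check that this agrees with our definition on distributions. The remark is not used in the proofs below.

Suppose that $b$ agrees on H\"older tensors with an element of $(H^1)'$. For $h_i\in\G^0(X_i)$ we have $S_jh_1\otimes S_jh_2\to h_1\otimes h_2$ in $H^1$, since the difference is a small multiple of a rectangle atom. So the two functionals agree on Haar polynomials. A Haar polynomial $h$ whose rectangles lie in $\Omega$ is a multiple of a product atom, and $\|h\|_{H^1}\lesssim\mu(\Omega)^{1/2}\|h\|_2$; see \cite[Theorem 3.5]{HLL12} and \cite{KLPW}. Thus $b\in BMO_\D$.

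Conversely, let $b\in BMO(\X)$. For finitely many dyadic $R\subset\Omega$, let $\psi_R$ be $\mu(R)^{-1/2}$ times a tensor product of bumps with integral zero, for balls comparable to the sides of $R$. Split the rectangles into boundedly many classes so that, in each class, $R\cup\operatorname{supp}\psi_R$ lies in a comparable rectangle $R^*$ of one fixed system. Let $h=\sum c_R\psi_R$, summed over one class. In that system $E^{[n]}_mh$ is a Haar polynomial whose rectangles lie in $\bigcup R^*$. By Lemma \ref{tame}, the maximal theorem and almost orthogonality,
$$|\langle b,h\rangle|\lesssim\mu\Big(\bigcup R^*\Big)^{1/2}\|h\|_2\lesssim\mu(\Omega)^{1/2}\Big(\sum|c_R|^2\Big)^{1/2}.$$
So $\sum_{R\subset\Omega}|\langle b,\psi_R\rangle|^2\lesssim\mu(\Omega)$, which gives the Carleson condition.
\end{remark}

\section{$T1$ theorem on product spaces of homogeneous type}

\subsection{Singular integrals on product spaces of homogeneous type}

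An operator $T$ on $\X$ is given by a bilinear form $\langle Tf,g\rangle$ on $C^\eta_0(X_1)\otimes\cdots\otimes C^\eta_0(X_n)$. Equivalently, it is an $n$-linear form $\Lambda$ on the spaces $C^\eta_0(X_i)\otimes C^\eta_0(X_i)$:
$$\Lambda(f_1\otimes g_1,\ldots,f_n\otimes g_n)=\langle T(f_1\otimes\cdots\otimes f_n),g_1\otimes\cdots\otimes g_n\rangle.$$
For $\sigma\subset[n]$, the \emph{partial adjoint} $T^\sigma$ is obtained by exchanging $f_i$ and $g_i$ for $i\in\sigma$. For $n=2$ these are $T$, $\widetilde T$, $\widetilde T^*$ and $T^*$.

Let $A\subset[n]$, and let $\alpha=(\alpha_i)_{i\in A}$ with $\alpha_i\in C^\eta_0(X_i)\otimes C^\eta_0(X_i)$. Placing $\alpha_i$ in the $i$th slot of $\Lambda$ leaves an operator $T_\alpha$ on $X_{A^c}$. Put
$$\|T_\alpha\|_*=\max_{\sigma\subset A^c}\|T^\sigma_\alpha\|_{L^2\to L^2}.$$
For $A=[n]$ this means $|\Lambda(\alpha)|$, and for $A=\emptyset$ we have $T_\alpha=T$.

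We use two kinds of \emph{test tensors} on a space $X$.
\begin{itemize}
\item A \emph{local} test tensor is $\mu(B)^{-1}\varphi\otimes\psi$, where $\varphi$ and $\psi$ are bumps for a ball $B$. It has order $0$.
\item A \emph{separated} test tensor of order $k\geq0$ is $V(x,y)\varphi\otimes\psi$. Here $\varphi,\psi\in C^\eta_0(X)$ vanish off $B(y,r)$ and $B(x,r)$ respectively, $d(x,y)\geq2^{k+3}r$, and $\|\varphi\|_1,\|\psi\|_1\leq1$. If $k\geq1$, one of $\varphi,\psi$ must have integral zero.
\end{itemize}
A \emph{modulus} is a function $\omega:(0,1]^n\to[0,\infty)$ which is nondecreasing in each variable. It is a \emph{Dini modulus} if
$$\|\omega\|_{\Dini}=\sum_{k\in\N_0^n}\omega(2^{-k})<\infty,\qquad 2^{-k}=(2^{-k_1},\ldots,2^{-k_n}).$$
For $k\in\N_0^A$, the missing entries of $k$ are taken to be $0$.

\begin{definition}\label{SIO}
$T$ is a \emph{product $\omega$-singular integral operator} if
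\begin{equation}\label{class}
\|T_\alpha\|_*\leq\omega(2^{-k})
\end{equation}
whenever $A\neq\emptyset$ and the $\alpha_i$, $i\in A$, are test tensors of orders $k_i$, at least one of which is separated. It has the \emph{weak boundedness property} if $\|T_\alpha\|_*\leq C_W$ whenever $A\neq\emptyset$ and all the $\alpha_i$ are local.
\end{definition}

\begin{example}
For $n=2$, the operators of \cite{J,HLL12} have kernels $K_1(x_1,y_1)$ and $K_2(x_2,y_2)$ whose values are Calder\'on--Zygmund operators on the other factor. Replace the power $t^\varepsilon$ in the $i$th variable, everywhere in that definition, by a positive nondecreasing function $\theta_i(t)$. Thus
$$\|K_1(x_1,y_1)\|_{CZ}\lesssim\frac1{V(x_1,y_1)},\qquad
\|K_1(x_1,y_1)-K_1(x_1,y_1')\|_{CZ}\lesssim\frac{\theta_1(t)}{V(x_1,y_1)}$$
for $t=d(y_1,y_1')/d(x_1,y_1)\leq1/2$, and symmetrically. The norm $\|\cdot\|_{CZ}$ is the sum of the $L^2$ operator norm and the kernel constant with respect to $\theta_2$.

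For a separated $\alpha_1$ of order $k_1$, integration gives $\|T_{\alpha_1}\|_{CZ}\lesssim\theta_1(2^{-k_1})$. It follows that $|\Lambda(\alpha_1,\alpha_2)|\lesssim\theta_1(2^{-k_1})\theta_2(2^{-k_2})$ for every test tensor $\alpha_2$ of order $k_2$. So \eqref{class} holds with $\omega(t)=C\theta_1(t_1)\theta_2(t_2)$, which is a Dini modulus exactly when $\theta_1,\theta_2\in\Dini_0$. The weak boundedness property of \cite[Definition 3.1]{HLL12} implies ours.

A modulus which is not a product is $\omega(t)=\theta(\min_it_i)$. It requires regularity in only one variable at a time, and it is a Dini modulus when $\theta\in\Dini_{n-1}$.
\end{example}

Before stating the theorem we extend $T$ to step functions and define $T1$. For this we assume only that, for some Dini modulus $\omega$,
\begin{equation}\label{scalar}
|\Lambda(\alpha_1,\ldots,\alpha_n)|\leq\omega(2^{-k})\quad\text{for all test tensors $\alpha_i$ of orders $k_i$.}
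\end{equation}
This follows from \eqref{class} and the weak boundedness property, after $C_W$ is added to the single value $\omega(1,\ldots,1)$.

For $F\in C^\eta_0(X)\otimes C^\eta_0(X)$, let $\|F\|_\T$ be the infimum of $\sum|c_\nu|$ over all finite representations $F=\sum c_\nu\alpha_\nu$ by test tensors of order $0$. Let $\T=\T(X)$ be the Hausdorff completion for this seminorm. Let $\T^k\subset\T$ be the closed absolutely convex hull of the test tensors of order $k$. In particular $\T^0$ is the closed unit ball. By \eqref{scalar}, $\Lambda$ extends continuously to $\T(X_1)\times\cdots\times\T(X_n)$, and \eqref{scalar} remains true for $\alpha_i\in\T^{k_i}$.

\begin{lemma}\label{extension}
For $f,g\in\G(X)$, the sequence $S_jf\otimes S_jg$ converges in $\T$ as $j\to\infty$. If $f,g\in C^\eta_0(X)$, the limit is $f\otimes g$. We denote the limit by $f\otimes g$ in general. It is bilinear and has the following properties.
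\begin{itemize}
\item[\rm(a)] If $f$ and $g$ are $\varepsilon$-adapted to $B$, then $\|f\otimes g\|_\T\leq C_\varepsilon\mu(B)$.
\item[\rm(b)] It is continuous under tame convergence of $f$ and $g$.
\item[\rm(c)] Let $f$ and $g$ vanish off $B(y,r)$ and $B(x,r)$, where $d(x,y)\geq2^{k+4}r$. If $k\geq1$, suppose that one of them has integral zero. Then $V(x,y)f\otimes g\in\|f\|_1\|g\|_1\T^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be $\varepsilon$-adapted to a ball $B$ of radius $r_0$, and let $r=2^{-j}\leq r_0$. Let $\varphi$ be a bump for $B(y,2r)$, with $y\in CB$. Let $v$ vanish off $CB$, with $|v|\lesssim1$ and $\eta$-H\"older constant $\lesssim r^{-\eta}$. We claim that
\begin{equation}\label{log}
\|\varphi\otimes v\|_\T\lesssim\mu(B(y,r))\log(2r_0/r).
\end{equation}
By a Lipschitz partition of unity, write $v=v_0+\sum_\nu v_\nu$ with $O(\log(2r_0/r))$ terms. Here $v_0$ is a bounded multiple of a bump for $B(y,32r)$, and $v_\nu$ vanishes off $B(x_\nu,d(x_\nu,y)/8)$, where $d(x_\nu,y)\geq16r$. Then $\|v_\nu\|_1\lesssim V(x_\nu,y)$. So each of $\varphi\otimes v_0$ and $\varphi\otimes v_\nu$ is $O(\mu(B(y,r)))$ times a test tensor of order $0$. This proves \eqref{log}.

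Next, use a Lipschitz partition of unity associated with an $r$-net $\{y_\nu\}$ to write $S_{j+1}f-S_jf=\sum c_\nu\varphi_\nu$, where $\varphi_\nu$ is a bump for $B_\nu=B(y_\nu,2r)$. Since $S_{j+1}-S_j$ annihilates constants, $|c_\nu|\lesssim\inf_{B_\nu}\osc_{Cr}f$. Thus $\sum|c_\nu|\mu(B_\nu)\lesssim(r/r_0)^\varepsilon\mu(B)$. The same holds for $g$, and \eqref{log} gives
\begin{equation}\label{cauchy}
\|S_{j+1}f\otimes S_{j+1}g-S_jf\otimes S_jg\|_\T\lesssim(r/r_0)^\varepsilon\log(2r_0/r)\,\mu(B).
\end{equation}
Hence the limit exists. If $f,g\in C^\eta_0(X)$, the same argument applies to $f-S_jf$ and $g-S_jg$, with $c_\nu=O(r^\eta)$. It shows that the limit is $f\otimes g$.

For $2^{-j}\approx r_0$, the functions $S_jf$ and $S_jg$ are bounded multiples of bumps for $CB$. With \eqref{cauchy} this gives (a). Along tame sequences $f_m,g_m$, the bound \eqref{cauchy} is uniform in $m$. For fixed $j$, $S_jf_m\to S_jf$ and $S_jg_m\to S_jg$ in Lipschitz norm, with supports in a fixed ball. This gives (b). In (c), for all large $j$, the tensor $V(x,y)S_jf\otimes S_jg$ is $\|f\|_1\|g\|_1$ times a separated test tensor of order $k$, with radius $2r$.
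\end{proof}

In particular, $\langle Tf,g\rangle$ is now defined for step functions. If $T$ is bounded on $L^2$, this agrees with the bounded extension, because $S_jf\to f$ in $L^2$ for $f\in\G(X)$.

Call a formal series $\sum_\nu F_\nu$ \emph{admissible} if
$$F_\nu\in c_\nu\T^{k_\nu}\quad\text{with}\quad\sup_k\sum_{\nu:\,k_\nu=k}c_\nu<\infty.$$
If admissible series are placed in some of the slots of $\Lambda$, the resulting multiple series converges absolutely, by \eqref{scalar} and the Dini condition.

Let $h\in\G^0(X)$. Let $\{\chi_\nu\}\subset\G(X)$ be a nonnegative partition of unity. We require that the supports have uniformly bounded diameters and that only finitely many of them meet any ball. Then $\sum_\nu\chi_\nu\otimes h$ is admissible. To see this, take $r$ so large that $h$ vanishes off $B(x,r)$ and each $\chi_\nu$ vanishes off some $B(y_\nu,r)$. If $2^{k+4}r\leq d(x,y_\nu)<2^{k+5}r$, Lemma \ref{extension}(c) allows $k_\nu=k$ and $c_\nu=\|\chi_\nu\|_1\|h\|_1/V(x,y_\nu)$. For each $k$ these numbers add up to $O(\|h\|_1)$, and only finitely many $\nu$ remain.

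We denote this series by $1\otimes h$, and define $h\otimes1$ symmetrically. Their values in $\Lambda$ do not depend on the partition, as one sees from the common refinement $\{\chi_\nu\chi'_{\nu'}\}$. For $\sigma\subset A^c$ and $\alpha_i\in\T(X_i)$, define
\begin{equation}\label{T1def}
\Big\langle T^\sigma_\alpha1,\bigotimes_{i\notin A}h_i\Big\rangle=\Lambda(F_1,\ldots,F_n),\qquad
F_i=\begin{cases}\alpha_i,&i\in A,\\ h_i\otimes1,&i\in\sigma,\\ 1\otimes h_i,&i\notin A\cup\sigma.\end{cases}
\end{equation}
By Lemma \ref{extension}(b) and dominated convergence, $T^\sigma_\alpha1$ is a distribution on $X_{A^c}$. With Lipschitz partitions and H\"older functions $h_i$, \eqref{T1def} is the usual definition. If $A=[n]$, then $T_\alpha1$ is the number $\Lambda(\alpha)$, and its $BMO_\D$ norm means its absolute value.

We can now state the main result.

\begin{TheoremA}
Let $\omega$ be a Dini modulus, and let $T$ be a product $\omega$-singular integral operator on $\X=X_1\times\cdots\times X_n$. The following are equivalent.
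\begin{itemize}
\item[\rm(i)] All the operators $T^\sigma$, $\sigma\subset[n]$, are bounded on $L^2(\X)$.
\item[\rm(ii)] $T$ has the weak boundedness property, and $T^\sigma1\in BMO(\X)$ for all $\sigma$.
\item[\rm(iii)] $T$ has the weak boundedness property, and there is one product dyadic system $\D$ such that $T^\sigma1\in BMO_\D$ for all $\sigma$.
\item[\rm(iv)] All the $T^\sigma$ are bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p(\X)$.
\end{itemize}
Moreover,
$$\|T\|_{L^p(w)\to L^p(w)}\lesssim\|\omega\|_{\Dini}+C_W+\max_\sigma\|T^\sigma1\|_{BMO_\D}.$$
\end{TheoremA}

The case of two Carnot--Carath\'eodory factors and $\omega(t)=C(t_1t_2)^\varepsilon$ gives \cite[Theorem A]{HLL12}. Like Journ\'e's definition, Definition \ref{SIO} includes $L^2$ bounds in fewer variables. In the spirit of \cite{PV,M,O}, these can be replaced by testing conditions.

\begin{TheoremB}
Let $T$ satisfy \eqref{scalar} with a Dini modulus $\omega$. Suppose that, for one product dyadic system $\D$,
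$$\|T^\sigma_\alpha1\|_{BMO_\D(X_{A^c})}\leq\omega(2^{-k})$$
for all $A\subsetneq[n]$ (including $A=\emptyset$), all $\sigma\subset A^c$, and all test tensors $\alpha_i$, $i\in A$, of orders $k_i$. Then every $T^\sigma$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p(\X)$, with norm $\lesssim\|\omega\|_{\Dini}$.
\end{TheoremB}

\subsection{Reduction to paraproducts}

Both directions of Theorem A rest on the following proposition. A Dini modulus in no variables is a constant, and its Dini norm is that constant.

\begin{prop}\label{main}
Assume \eqref{scalar}, and fix $\D$. Let $f$ and $g$ be step functions on $\X$. For every sufficiently negative integer $m_0$ there is a decomposition
\begin{equation}\label{decomp}
\langle Tf,g\rangle=\sum_{A\subset[n]}\ \sum_{\sigma\subset A^c}\Lambda_{A,\sigma}(f,g)
\end{equation}
with the following properties.
\begin{itemize}
\item[\rm(a)] The terms with $A=\emptyset$ are the paraproducts
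$$\Lambda_{\emptyset,\sigma}(f,g)=\sum_{m_1,\ldots,m_n\geq m_0}\big\langle T^\sigma1,\,(E_m^{\sigma^c}\Delta_m^\sigma f)(\Delta_m^{\sigma^c}E_m^\sigma g)\big\rangle.$$
\item[\rm(b)] Fix $A$ and $\sigma$. Let $\omega_A$ be a Dini modulus in the variables $i\in A$, and suppose that
\begin{equation}\label{hyp}
\|T^\sigma_\alpha1\|_{BMO_\D(X_{A^c})}\leq\omega_A(2^{-k})
\end{equation}
for all test tensors $\alpha_i$ of orders $k_i$. Then for $w\in A_2(\X)$, uniformly in $m_0$,
$$|\Lambda_{A,\sigma}(f,g)|\lesssim\|\omega_A\|_{\Dini}\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.$$
\end{itemize}
\end{prop}

The proof occupies the rest of this subsection.

\subsubsection{Decomposition on one factor}

Let $f$ and $g$ be step functions on $X$, and regard $f\otimes g$ as the function $f(y)g(x)$. A pair $I,J\in\D_m$ is \emph{far} if $\dist(I,J)\geq32a2^{-m}$, and \emph{near} otherwise. Take $m_0$ so negative that any two cubes of $\D_{m_0}$ which meet the supports of $f$ or $g$ are near. Put
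\begin{equation}\label{Phi}
\Phi_m(y,x)=\big(E_{m+1}f(y)-E_mf(x)\big)\Delta_mg(x)+\Delta_mf(y)\big(E_mg(x)-E_mg(y)\big).
\end{equation}
This function is constant on products of two cubes of $\D_{m+1}$. It has integral zero over $I\times J$ for all $I,J\in\D_m$: integrate the first term in $x$ and the second in $y$. So the $\Phi_m$ are martingale differences on $X\times X$. Direct calculation gives
$$E_{m+1}f\otimes E_{m+1}g-E_mf\otimes E_mg=\Phi_m+1\otimes(E_mf\,\Delta_mg)+(\Delta_mf\,E_mg)\otimes1.$$
Summing over $m$, we obtain
\begin{equation}\label{tele}
\begin{split}
f\otimes g={}&E_{m_0}f\otimes E_{m_0}g+\sum_{m\geq m_0}\sum_{I,J\in\D_m}1_{I\times J}\Phi_m\\
&+\sum_{m\geq m_0}1\otimes(E_mf\,\Delta_mg)+\sum_{m\geq m_0}(\Delta_mf\,E_mg)\otimes1.
\end{split}
\end{equation}
Only finitely many $m$ contribute. In the second line, expand both variables along $\D_m$. Apart from finitely many terms, the sum over $I,J$ in the first line then cancels the second line term by term. Hence all these series are admissible, and \eqref{tele} may be inserted in any slots of $\Lambda$ and rearranged freely.

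We now group the terms in the first line. Every pair of equal generation contained in a far pair is far, and sufficiently remote ancestors of any pair are near. So each far pair lies in a unique maximal far pair $(P,Q)$. The parents of $P$ and $Q$ are near, and therefore $P$ and $Q$ are neighbours.

A \emph{block} $\beta$ consists of two cubes $P,Q\in\D_k$, a \emph{level} $s\geq0$, and a set $L_\beta$ of generations. There are three kinds.
\begin{itemize}
\item $(P,Q)$ is near or maximal far, $k\geq m_0$, $s=0$, and $L_\beta=\{k\}$.
\item $(P,Q)$ is maximal far, $s\geq1$, and $L_\beta=\{m\geq m_0:2^{s-1}\leq m-k<2^s\}$.
\item (Top blocks.) $(P,Q)$ is near, $k=m_0$, $s=0$, and $L_\beta=\{m_0\}$.
\end{itemize}
Let $\Phi_{\beta,m}=\Phi_m$ for the first two kinds, and $\Phi_{\beta,m_0}=E_{m_0}f\otimes E_{m_0}g$ for top blocks. The right-hand side of the first line of \eqref{tele} is then
$$\sum_\beta\Psi_\beta,\qquad\Psi_\beta=1_{P\times Q}\sum_{m\in L_\beta}\Phi_{\beta,m}.$$

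Put $\kappa(0)=0$ and $\kappa(s)=2^{s-1}$ for $s\geq1$. The function $\Psi_\beta$ is constant on products of cubes of generation $k+2^s$. If $s\geq1$, it has integral zero over all products of cubes of generation $k+\kappa(s)$. Let $e^y_m=1_I/\mu(I)$, where $y\in I\in\D_m$. For $(y,x)\in P\times Q$, set
$$\alpha_\beta(y,x)=\mu(P)\big(e^y_{k+2^s}\otimes e^x_{k+2^s}-e^y_{k+\kappa(s)}\otimes e^x_{k+\kappa(s)}\big),$$
where the second tensor is omitted if $s=0$. The two properties of $\Psi_\beta$ give
\begin{equation}\label{reproduce}
\Psi_\beta=\frac1{\mu(P)}\iint_{P\times Q}\Psi_\beta(y,x)\,\alpha_\beta(y,x)\,dy\,dx,
\end{equation}
and this integral is a finite sum. Moreover,
\begin{equation}\label{order}
\alpha_\beta(y,x)\in C\,\T^{\kappa(s)},
\end{equation}
with $C$ independent of $\beta$, $y$ and $x$. For $s=0$ this follows from Lemmas \ref{tame} and \ref{extension}(a). For $s\geq1$, write the bracket as
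$$(e^y_{k+2^s}-e^y_{k+\kappa(s)})\otimes e^x_{k+2^s}+e^y_{k+\kappa(s)}\otimes(e^x_{k+2^s}-e^x_{k+\kappa(s)}).$$
Apply Lemma \ref{extension}(c) with $r=2a2^{-k-\kappa(s)}$, noting that $d(x,y)\geq32a2^{-k}$ and $V(x,y)\approx\mu(P)$.

\subsubsection{Decomposition on $\X$}

First let $f=\bigotimes f_i$ and $g=\bigotimes g_i$. Insert \eqref{tele} in every slot of $\Lambda$. Let $A$ be the set of slots which receive the first line, and $\sigma$ the set of slots which receive the last sum. For a tuple of blocks $\beta=(\beta_i)_{i\in A}$, put $P=\prod P_i$ and $Q=\prod Q_i$. For $y\in P$, $x\in Q$ and $z\in X_{A^c}$, put
$$\Phi_{\beta,m}(y,x,z)=\prod_{i\in A}\Phi_{\beta_i,m_i}(y_i,x_i)\prod_{i\in\sigma}(\Delta_{m_i}f_i\,E_{m_i}g_i)(z_i)\prod_{i\notin A\cup\sigma}(E_{m_i}f_i\,\Delta_{m_i}g_i)(z_i).$$
Here and below, $m_i\in L_{\beta_i}$ for $i\in A$, and $m_i\geq m_0$ for $i\notin A$. By \eqref{reproduce} and \eqref{T1def}, we obtain \eqref{decomp} with
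\begin{equation}\label{LambdaA}
\Lambda_{A,\sigma}(f,g)=\sum_\beta\frac1{\mu(P)}\iint_{P\times Q}\Big\langle T^\sigma_{\alpha_\beta(y,x)}1,\ \sum_m\Phi_{\beta,m}(y,x,\cdot)\Big\rangle\,dy\,dx,
\end{equation}
where $\alpha_\beta(y,x)=(\alpha_{\beta_i}(y_i,x_i))_{i\in A}$.

The tensors $\alpha_\beta$ do not depend on $f$ and $g$, and $\Phi_{\beta,m}$ is bilinear in $(f,g)$. So these formulas extend to all step functions, once $m_0$ is sufficiently negative. For $A=\emptyset$ there are no blocks and no integral in \eqref{LambdaA}, and we get (a).

\subsubsection{The square function estimate}

We turn to (b). The $BMO_\D$ norm of $T^\sigma_\alpha1$ is a supremum of seminorms which are continuous in each $\alpha_i\in\T(X_i)$. So \eqref{hyp} holds for all $\alpha_i\in\T^{k_i}$.

Fix the levels $s=(s_i)_{i\in A}$, and write $\kappa(s)=(\kappa(s_i))_{i\in A}$ and $|s|=\sum s_i$. Let $\Lambda^s$ be the corresponding part of \eqref{LambdaA}. For $i\notin A$, the function $\Phi_{\beta,m}$ lies in the range of $\Delta_{m_i}$ in the variable $z_i$. Thus \eqref{order} and Lemma \ref{duality} give
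$$|\Lambda^s|\lesssim\omega_A(2^{-\kappa(s)})\sum_\beta\frac1{\mu(P)}\iint_{P\times Q}\int_{X_{A^c}}\Big(\sum_{m_{A^c}}\Big|\sum_{m_A}\Phi_{\beta,m}\Big|^2\Big)^{1/2}dz\,dy\,dx.$$
Let $i\in A$. If $s_i=0$, the sum over $m_i$ has one term. If $s_i\geq1$, its terms form a martingale difference sequence in $(y_i,x_i)\in P_i\times Q_i$, when the other variables are fixed. We apply (F3) successively for each such $i$, and obtain
\begin{equation}\label{square}
|\Lambda^s|\lesssim\omega_A(2^{-\kappa(s)})\,\Sigma_s,
\end{equation}
where
$$\Sigma_s=\sum_\beta\frac1{\mu(P)}\iint_{P\times Q}\int_{X_{A^c}}\Big(\sum_m|\Phi_{\beta,m}|^2\Big)^{1/2}dz\,dy\,dx.$$
We shall prove that
\begin{equation}\label{key}
\Sigma_s\lesssim2^{|s|}\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\end{equation}
This implies (b). Indeed, partition $\N_0$ into the sets $J_0=\{0\}$, $J_1=\{1\}$, and $J_j=\N\cap(2^{j-2},2^{j-1}]$ for $j\geq2$. Then $\max J_j=\kappa(j)$ and $\#J_j\geq2^j/4$. Since $\omega_A$ is monotone,
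$$\sum_{s\in\N_0^A}2^{|s|}\omega_A(2^{-\kappa(s)})\leq4^n\|\omega_A\|_{\Dini}.$$

\subsubsection{Littlewood--Paley and maximal estimates on $\X$}

To prove \eqref{key}, we bound the square function by products of mixed square and maximal functions, as is done for paraproducts in \cite{MPTT}.

Consider first one variable $i\in A$, and a block $\beta$ of level $s$ which is not a top block, with $P,Q\in\D_k$. Let $G=E_{k+2^s}-E_k$. For $y\in P$, $x\in Q$, $m\in L_\beta$ and $m'\in\{m,m+1\}$,
$$E_{m'}h(y)-E_mh(x)=E_{m'}Gh(y)-E_mGh(x)+(h_P-h_Q).$$
Insert this in \eqref{Phi}. On $P\times Q$, the function $\Phi_{\beta,m}$ becomes a sum of six terms, each of one of the forms
\begin{equation}\label{forms}
\pm\,W_{\beta,m}f(u)\cdot E_{m'}W_\beta g(v),\qquad\pm\,E_{m'}W_\beta f(u)\cdot W_{\beta,m}g(v).
\end{equation}
Here $u,v\in\{y,x\}$, $W_{\beta,m}h=1_{P\cup Q}\Delta_mh$, and
$$W_\beta h=1_{P\cup Q}Gh\qquad\text{or}\qquad W_\beta h=(h_P-h_Q)1_{P\cup Q}.$$
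The six patterns are the same for all $\beta$ and $m$.

For a top block there is one term of the form \eqref{forms}, with $W_{\beta,m}=W_\beta=1_{P\cup Q}E_{m_0}$. In a variable $i\notin A$ there is also one such term. In that case there is no index $\beta$, and we take $W_m=\Delta_m$, $W=\mathrm{Id}$, $u=v=z$ and $s=0$.

In every case, summing over the blocks of level $s$, we have
\begin{equation}\label{bessel}
\sum_\beta\sum_m\|W_{\beta,m}h\|^2_{L^2(w)}+\sum_\beta\|W_\beta h\|^2_{L^2(w)}\lesssim2^s\|h\|^2_{L^2(w)},\qquad w\in A_2(X).
\end{equation}
This follows from Lemma \ref{LP} and the boundedness of $E_{m_0}$ on $L^2(w)$. We use that a cube has boundedly many neighbours, and that a given $m$ belongs to $L_\beta$ for at most $2^s$ values of $k$.

Return to $\X$, and choose one pattern in each variable, treating the top blocks separately. There are at most $7^n$ choices, so it suffices to estimate the contribution of one of them to $\Sigma_s$. Let $\Gamma\subset[n]$ be the set of variables in which the pattern has the first form in \eqref{forms}. The chosen term of $\Phi_{\beta,m}$ is
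$$\pm\,(E^{\Gamma^c}_{m'}U_{\beta,m_\Gamma}f)(u,z)\cdot(E^\Gamma_{m'}U'_{\beta,m_{\Gamma^c}}g)(v,z),\qquad u_i,v_i\in\{y_i,x_i\}\ \ (i\in A).$$
Here $U_{\beta,m_\Gamma}$ is the tensor product of the $W_{\beta_i,m_i}$ for $i\in\Gamma$ and the $W_{\beta_i}$ for $i\notin\Gamma$. The operator $U'_{\beta,m_{\Gamma^c}}$ is defined in the same way with $\Gamma$ and $\Gamma^c$ exchanged.

Let $\mathcal M_\D h=\sup_mE^{[n]}_m|h|$, so that $\mathcal M_\D h\lesssim\mathcal Mh$. The first factor above is at most $\mathcal M_\D U_{\beta,m_\Gamma}f(u,z)$, which does not depend on $m_{\Gamma^c}$. Similarly, the second has a bound which does not depend on $m_\Gamma$. So the $\ell^2$ norm in $m$ of the product is at most $F_\beta(u,z)G_\beta(v,z)$, where
$$F_\beta=\Big(\sum_{m_\Gamma}(\mathcal M_\D U_{\beta,m_\Gamma}f)^2\Big)^{1/2},\qquad G_\beta=\Big(\sum_{m_{\Gamma^c}}(\mathcal M_\D U'_{\beta,m_{\Gamma^c}}g)^2\Big)^{1/2}.$$
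By (F1), and by \eqref{bessel} applied in one variable at a time,
\begin{equation}\label{FG}
\sum_\beta\|F_\beta\|^2_{L^2(w)}\lesssim2^{|s|}\|f\|^2_{L^2(w)},\qquad\sum_\beta\|G_\beta\|^2_{L^2(w^{-1})}\lesssim2^{|s|}\|g\|^2_{L^2(w^{-1})}.
\end{equation}

It remains to integrate. In one variable,
$$\frac1{\mu(P)}\iint_{P\times Q}F(u)G(v)\,dy\,dx=\int_X(\mathcal KF)\,G,$$
where, for $(u,v)=(y,y)$, $(x,x)$, $(y,x)$, $(x,y)$ respectively, $\mathcal KF$ equals
$$\frac{\mu(Q)}{\mu(P)}1_PF,\qquad1_QF,\qquad\frac{1_Q}{\mu(P)}\int_PF,\qquad\frac{1_P}{\mu(P)}\int_QF.$$
Since $P$ and $Q$ are neighbours, each of these is at most a constant times $|F|$ or its Hardy--Littlewood maximal function. By (F1), tensor products of such operators are uniformly bounded on $L^2(w)$. Therefore
$$\frac1{\mu(P)}\iint_{P\times Q}\int_{X_{A^c}}F_\beta(u,z)G_\beta(v,z)\,dz\,dy\,dx\lesssim\|F_\beta\|_{L^2(w)}\|G_\beta\|_{L^2(w^{-1})}.$$
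Sum over $\beta$, and use the Cauchy--Schwarz inequality and \eqref{FG}. This proves \eqref{key}, and with it Proposition \ref{main}.\qed

\subsection{Necessary conditions of the $T1$ theorem}

\begin{prop}\label{necessity}
Let $\omega$ be a Dini modulus. Suppose that $\|T_\alpha\|_*\leq\omega(2^{-k})$ for all $A\subset[n]$, including $A=\emptyset$, and all test tensors $\alpha_i$, $i\in A$, of orders $k_i$. Then for every $\sigma$ and every product dyadic system $\D$,
$$\|T^\sigma1\|_{BMO_\D}\lesssim\|\omega\|_{\Dini}.$$
\end{prop}

\begin{proof}
We use induction on $n$. The hypothesis is unchanged if $T$ is replaced by $T^\sigma$, so it is enough to estimate $T1$.

Let $\emptyset\neq A\subsetneq[n]$. The operator $T_\alpha$ satisfies the hypothesis of the proposition on $X_{A^c}$, with the modulus $\omega(2^{-k},\cdot)$. By induction, \eqref{hyp} holds with
\begin{equation}\label{omegaA}
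\omega_A(t)=C\sum_{l\in\N_0^{A^c}}\omega(t,2^{-l}),\qquad\|\omega_A\|_{\Dini}=C\|\omega\|_{\Dini}.
\end{equation}
For $A=[n]$, \eqref{hyp} is part of the hypothesis. This is the only nonempty $A$ when $n=1$, so the argument also starts the induction. By Proposition \ref{main} and the $L^2$ bound for $T$,
\begin{equation}\label{parabound}
\Big|\sum_\sigma\Lambda_{\emptyset,\sigma}(f,g)\Big|\lesssim\|\omega\|_{\Dini}\|f\|_2\|g\|_2
\end{equation}
for all step functions $f,g$ and all sufficiently negative $m_0$.

Let $\mathcal F\subset\D$ be finite, and let $\Omega=\bigcup_{R\in\mathcal F}R$. Take
$$f=1_\Omega,\qquad g=\sum_{R\in\mathcal F}g_R,\qquad g_R=\overline{\Delta_R(T1)},$$
and let $m_0$ be smaller than all the generations occurring in $\mathcal F$.

Suppose that $\Delta_m^{\sigma^c}E_m^\sigma g$ is not identically zero on a rectangle $R'$ of generation $m$. Then the same is true of $\Delta_m^{\sigma^c}E_m^\sigma g_R$ for some $R\in\mathcal F$. For $i\notin\sigma$ this forces $R'_i=R_i$. For $i\in\sigma$ it forces $R'_i\subset R_i$, because $g_R$ has integral zero over $R_i$ in the $i$th variable. Hence $R'\subset R\subset\Omega$, and $f=1$ on $R'$. So, on $R'$, the function $E_m^{\sigma^c}\Delta_m^\sigma f$ equals $1$ if $\sigma=\emptyset$ and $0$ otherwise.

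By Proposition \ref{main}(a), it follows that $\Lambda_{\emptyset,\sigma}(f,g)=0$ for $\sigma\neq\emptyset$, while
$$\Lambda_{\emptyset,\emptyset}(f,g)=\langle T1,g\rangle=\sum_{R\in\mathcal F}\|\Delta_R(T1)\|_2^2=\|g\|_2^2.$$
Now \eqref{parabound} gives $\|g\|_2\lesssim\|\omega\|_{\Dini}\mu(\Omega)^{1/2}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem A]
Bumps for $B$ satisfy $\|\varphi\|_2\|\psi\|_2\leq\mu(B)$. So the weak boundedness property holds with $C_W=\|T\|_*$. After adding $\|T\|_*$ to the value $\omega(1,\ldots,1)$, we may apply Proposition \ref{necessity}.
\end{proof}

\subsection{Sufficient conditions of the $T1$ theorem}

The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are trivial. We prove (iii)$\Rightarrow$(iv) and Theorem B together. Both sets of hypotheses are invariant under partial adjoints, so it suffices to bound $T$.

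In Theorem B, \eqref{hyp} is assumed for all $A$ and $\sigma$, with $\omega_A(t)=\omega(t,1,\ldots,1)$. Under (iii), add $C_W$ to $\omega(1,\ldots,1)$. For $\emptyset\neq A\subsetneq[n]$, Proposition \ref{necessity} applies to $T_\alpha$ and gives \eqref{hyp} with the modulus \eqref{omegaA}. For $A=[n]$, \eqref{hyp} is \eqref{scalar}. For $A=\emptyset$ it is the assumption on $T^\sigma1$.

Let $C_T$ be $\|\omega\|_{\Dini}$ in Theorem B, and the right-hand side of the norm estimate in Theorem A. In both cases Proposition \ref{main} gives, for step functions,
\begin{equation}\label{A2}
|\langle Tf,g\rangle|\lesssim C_T\|f\|_{L^2(w_0)}\|g\|_{L^2(w_0^{-1})},\qquad w_0\in A_2(\X).
\end{equation}

We pass to $L^p(w)$ by Rubio de Francia's iteration. Let $w\in A_p(\X)$ and $w'=w^{1-p'}$. Let $H$ be twice the larger of the norms of $\mathcal M$ on $L^p(w)$ and on $L^{p'}(w')$. For nonzero step functions $f$ and $g$, put
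$$u=\sum_{j\geq0}H^{-j}\mathcal M^j|f|,\qquad v=\sum_{j\geq0}H^{-j}\mathcal M^j|g|.$$
Then $\mathcal Mu\leq Hu$ and $\mathcal Mv\leq Hv$. So $w_0=v/u$ belongs to $A_2(\X)$, with constant at most $H^2$. Since $|f|\leq u$ and $|g|\leq v$, \eqref{A2} gives
$$|\langle Tf,g\rangle|\lesssim C_T\int uv\leq4C_T\|f\|_{L^p(w)}\|g\|_{L^{p'}(w')}.$$

Finally, let $f,g\in\bigotimes_iC^\eta_0(X_i)$. By Lemmas \ref{tame} and \ref{extension}(b), $\langle TE_m^{[n]}f,E_m^{[n]}g\rangle\to\langle Tf,g\rangle$ as $m_1=\cdots=m_n\to\infty$. Also $E_m^{[n]}f\to f$ and $E_m^{[n]}g\to g$ uniformly, with supports in a fixed bounded set. Hence the last estimate holds for these $f$ and $g$, which are dense in $L^p(w)$ and $L^{p'}(w')$. This completes the proofs of Theorems A and B.\qed

\section{Sharpness of the Dini condition}

In this section $X_i=\R$ for all $i$. Fix an even $\chi\in C^\infty_0(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-10,10]$. Put $\chi_\lambda=\chi(\cdot/\lambda)$. Without the Dini condition, the series in \eqref{T1def} need not converge absolutely. We therefore interpret $T^\sigma1=0$ as
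$$\lim_{\lambda\to\infty}\langle T^\sigma(\chi_\lambda\otimes\cdots\otimes\chi_\lambda),g\rangle=0\qquad\text{for all }g\in C^\eta_0(\R)\otimes\cdots\otimes C^\eta_0(\R).$$

\begin{TheoremC}
Let $\theta:(0,1]\to(0,1]$ be nondecreasing, with $\theta(t)/t$ nonincreasing and $\int_0^1\theta(t)\,dt/t=\infty$. For every $n\geq1$ there is a product $\omega$-singular integral operator $T$ on $\R^n$, with
$$\omega(t)=C\theta(t_1)\,t_2\cdots t_n,$$
which has the weak boundedness property and satisfies $T^\sigma1=0$ for all $\sigma$, but is not bounded on $L^2(\R^n)$.
\end{TheoremC}

For $n\geq2$, one cannot simply tensor a one-parameter counterexample with a good operator, since that would violate the $L^2$ bounds in \eqref{class}. We divide the one-parameter example into bounded pieces, and attach each piece to a different scale in the other variables.

\begin{proof}
Let $\zeta\geq0$ be smooth and even, supported in $\{1\leq|u|\leq2\}$, with $\int\zeta=1$. Put
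$$\rho_k(u)=2^{-k}\zeta(2^{-k}u)\sin u,\qquad\theta_k=\theta(2^{-k}).$$
Choose $k_0\geq1$ so that $\int\rho_k(u)\sin u\,du\geq1/4$ for $k\geq k_0$. Since $\sum\theta_k=\infty$, we can split $\{k\geq k_0\}$ into finite intervals $N_1,N_2,\ldots$ with $1\leq\sum_{k\in N_j}\theta_k\leq2$. For $j\geq1$ define operators on $\R$ by
$$K_jf=\sum_{k\in N_j}\theta_k\,\rho_k*f,\qquad L_jf(x)=e^{i2^jx}\int2^j\zeta(2^j(x-y))f(y)\,dy.$$
These operators and their transposes have norm at most $2$ on every $L^p$. Let
$$T=\sum_{j\geq1}K_j\otimes L_j\otimes\cdots\otimes L_j,$$
with $n-1$ factors $L_j$.

\smallskip
\emph{Kernel estimates and weak boundedness.} For an operator $K$ on $\R$, write $K(\varphi\otimes\psi)=\langle K\varphi,\psi\rangle$, and identify $\rho_k$ with its convolution operator. We claim that every test tensor $\alpha$ of order $l$ satisfies
\begin{equation}\label{example}
\sum_j|K_j(\alpha)|\leq\sum_k\theta_k|\rho_k(\alpha)|\lesssim\theta_l,\qquad\sum_j|L_j(\alpha)|\lesssim2^{-l}.
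\end{equation}

Suppose first that $\alpha$ is separated, with centres at distance $d$. Only boundedly many $k$ and $j$ contribute, namely those with $2^k\approx d\approx2^{-j}$. Since $|\rho_k|+|\rho_k'|\lesssim2^{-k}$,
$$\theta_k|\rho_k(\alpha)|\lesssim\theta_k\min(1,2^{k-l})\leq\theta_l.$$
The last step uses the monotonicity of $\theta$ if $k\geq l$, and that of $\theta(t)/t$ if $k<l$. The kernel of $L_j$ is $O(2^j)$ and its gradient is $O(4^j)$, so $|L_j(\alpha)|\lesssim2^{-l}$.

Now let $\alpha=(2r)^{-1}\varphi\otimes\psi$ be local. Only the terms with $2^k\leq2r$ and $2^{-j}\leq2r$ contribute. With $H(u)=2^{-k}\zeta(2^{-k}u)\varphi(x-u)$,
$$|\rho_k*\varphi(x)|=\frac12\Big|\int\big(H(u)-H(u+\pi)\big)\sin u\,du\Big|\lesssim2^{-k}+r^{-\eta}\lesssim2^{-k\eta}.$$
So $|\rho_k(\alpha)|\lesssim2^{-k\eta}$. In the same way, translating $x$ by $\pi2^{-j}$ gives $|L_j(\alpha)|\lesssim(2^jr)^{-\eta}$. Summing these bounds completes the proof of \eqref{example}.

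By \eqref{example}, the series for $\langle Tf,g\rangle$ converges absolutely. Write $K_{1,j}=K_j$ and $K_{i,j}=L_j$ for $i\geq2$. For $A\neq\emptyset$ and test tensors $\alpha_i$ of orders $k_i$,
$$\|T_\alpha\|_*\lesssim\sum_j\prod_{i\in A}|K_{i,j}(\alpha_i)|\leq\prod_{i\in A}\sum_j|K_{i,j}(\alpha_i)|.$$
With \eqref{example}, this gives \eqref{class} and the weak boundedness property.

\smallskip
\emph{Cancellation.} The function $\rho_k$ is odd. So it has a primitive supported in $\{|u|\leq2^{k+1}\}$, and integration by parts shows that this primitive is $O(2^{-k})$. Hence $\|\rho_k*\chi_\lambda\|_\infty\lesssim\min(2^{-k},\lambda^{-1})$. Therefore
$$|\langle T^\sigma(\chi_\lambda\otimes\cdots\otimes\chi_\lambda),g\rangle|\lesssim\|g\|_1\sum_{k\geq1}\min(2^{-k},\lambda^{-1})\longrightarrow0.$$

\smallskip
\emph{Unboundedness.} Let $f_\lambda(x)=\lambda^{-1/2}e^{ix}\chi_\lambda(x)$, so that $\|f_\lambda\|_2=\|\chi\|_2$. Since $\rho_k$ is odd and $\chi*\chi$ is even,
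$$c_j(\lambda):=i\langle K_jf_\lambda,\overline{f_\lambda}\rangle=\sum_{k\in N_j}\theta_k\int\rho_k(u)\sin u\ (\chi*\chi)(u/\lambda)\,du.$$
Thus $c_j(\lambda)\geq0$, and $\lim_{\lambda\to\infty}c_j(\lambda)\geq\|\chi\|_2^2/4$ for every $j$. By Fatou's lemma, both $\sum_jc_j(\lambda)$ and $\sum_jc_j(\lambda)^2$ tend to infinity with $\lambda$.

If $n=1$, then $|\langle Tf_\lambda,\overline{f_\lambda}\rangle|=\sum_jc_j(\lambda)$, and $T$ is unbounded. If $n\geq2$, place $\alpha=f_\lambda\otimes\overline{f_\lambda}$ in the first slot. On $(0,2\pi)^{n-1}$,
$$iT_\alpha(\chi\otimes\cdots\otimes\chi)=\sum_jc_j(\lambda)e^{i2^j(x_2+\cdots+x_n)}.$$
By orthogonality, $\|T_\alpha\|_{L^2\to L^2}\gtrsim(\sum_jc_j(\lambda)^2)^{1/2}\to\infty$. If $T$ were bounded, these norms would be at most $\|T\|_{L^2\to L^2}\|\chi\|_2^2$. So $T$ is unbounded.
\end{proof}

\begin{thebibliography}{LNWW}

\bibitem[AMV]{AMV} E. Airta, H. Martikainen and E. Vuorinen, Modern singular integral theory with mild kernel regularity, arXiv:2006.05807.

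\bibitem[BCR]{BCR} G. Beylkin, R. Coifman and V. Rokhlin, Fast wavelet transforms and numerical algorithms I, Comm. Pure Appl. Math. 44 (1991), 141--183.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, Ann. of Math. 112 (1980), 179--201.

\bibitem[C]{C} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, Colloq. Math. 60/61 (1990), 601--628.

\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators, Ann. of Math. 120 (1984), 371--397.

\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation, Rev. Mat. Iberoam. 1 (1985), no. 4, 1--56.

\bibitem[D]{D} B. Davis, On the integrability of the martingale square function, Israel J. Math. 8 (1970), 187--190.

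\bibitem[DYY]{DYY} D. Deng, L. Yan and Q. Yang, Blocking analysis and $T(1)$ theorem, Sci. China Ser. A 41 (1998), 801--808.

\bibitem[FS]{FS} R. Fefferman and E. M. Stein, Singular integrals on product spaces, Adv. Math. 45 (1982), 117--143.

\bibitem[F]{F} T. Figiel, Singular integral operators: a martingale approach, in Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. 158, 1990, 95--110.

\bibitem[G]{G} A. Grau de la Herr\'an, Comparison of $T1$ conditions for multi-parameter operators, Proc. Amer. Math. Soc. 144 (2016), 2437--2443.

\bibitem[GH]{GH} A. Grau de la Herr\'an and T. Hyt\"onen, Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity, Michigan Math. J. 67 (2018), 757--786.

\bibitem[HLL12]{HLL12} Y. Han, J. Li and C.-C. Lin, $T1$ theorem on product Carnot--Carath\'eodory spaces, arXiv:1209.6236.

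\bibitem[HLL16]{HLL16} Y. Han, J. Li and C.-C. Lin, Criterion of the $L^2$ boundedness and sharp endpoint estimates for singular integral operators on product spaces of homogeneous type, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 845--907.

\bibitem[HK]{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math. 126 (2012), 1--33.

\bibitem[HM]{HM} T. Hyt\"onen and H. Martikainen, Non-homogeneous $T1$ theorem for bi-parameter singular integrals, Adv. Math. 261 (2014), 220--273.

\bibitem[HRT]{HRT} T. Hyt\"onen, L. Roncal and O. Tapiola, Quantitative weighted estimates for rough homogeneous singular integrals, Israel J. Math. 218 (2017), 133--164.

\bibitem[J]{J} J.-L. Journ\'e, Calder\'on--Zygmund operators on product spaces, Rev. Mat. Iberoam. 1 (1985), no. 3, 55--91.

\bibitem[KLPW]{KLPW} A. Kairema, J. Li, M. C. Pereyra and L. A. Ward, Haar bases on quasi-metric measure spaces, and dyadic structure theorems for function spaces on product spaces of homogeneous type, J. Funct. Anal. 271 (2016), 1793--1843.

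\bibitem[La]{La} M. T. Lacey, An elementary proof of the $A_2$ bound, Israel J. Math. 217 (2017), 181--195.

\bibitem[LNWW]{LNWW} J. Li, T. T. T. Nguyen, L. A. Ward and B. D. Wick, Nonhomogeneous $T(1)$ theorem on product quasimetric spaces, arXiv:2101.04254.

\bibitem[Li]{Li} K. Li, The $T1$ theorem under Dini regularity, arXiv:2611.30870.

\bibitem[MS]{MS} R. A. Mac\'ias and C. Segovia, Lipschitz functions on spaces of homogeneous type, Adv. Math. 33 (1979), 257--270.

\bibitem[M]{M} H. Martikainen, Representation of bi-parameter singular integrals by dyadic operators, Adv. Math. 229 (2012), 1734--1761.

\bibitem[MO]{MO} H. Martikainen and T. Orponen, Some obstacles in characterising the boundedness of bi-parameter singular integrals, arXiv:1404.2216.

\bibitem[MPTT]{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele, Bi-parameter paraproducts, Acta Math. 193 (2004), 269--296.

\bibitem[NS]{NS} A. Nagel and E. M. Stein, On the product theory of singular integrals, Rev. Mat. Iberoam. 20 (2004), 531--561.

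\bibitem[O]{O} Y. Ou, Multi-parameter singular integral operators and representation theorem, Rev. Mat. Iberoam. 33 (2017), 325--350.

\bibitem[PV]{PV} S. Pott and P. Villarroya, A $T(1)$ theorem on product spaces, arXiv:1105.2516.

\bibitem[TTV]{TTV} C. Thiele, S. Treil and A. Volberg, Weighted martingale multipliers in the non-homogeneous setting and outer measure spaces, Adv. Math. 285 (2015), 1155--1188.

\end{thebibliography}

\end{document}
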